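# Periodic elements in Garside groups: take the meet of an orbit

Claude

*Autonomous unpublished manuscript*

**Abstract.** If $g^k=\Delta^{ka}$ in a Garside group, with $k\ge1$, then the greatest common prefix of the elements $g^i\Delta^{-ai}$, $0\le i<k$, conjugates $g$ to $\Delta^a$. The proof takes two lines. From it we obtain short proofs, at full strength, of the theorems of E.-K. Lee and S.-J. Lee on periodic elements in Garside groups. We use no theorem on cycling, translation numbers or non-positive curvature.

## 1. The theorems

A *Garside monoid* $G^+$ is a cancellative atomic monoid that is a lattice under both left and right divisibility and has a *Garside element* $\Delta$. This means that the left and right divisors of $\Delta$ coincide, are finite in number, and generate $G^+$. Its group of fractions $G$ is a *Garside group*. We assume $G\ne1$ and use the following notation.

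- $x\le y$ means $x^{-1}y\in G^+$, and $\wedge$ is the meet for this order.
- $x\sim y$ means that $x$ and $y$ are conjugate.
- For $a\in G^+$, $\|a\|$ is the greatest length of an expression of $a$ as a product of atoms.
- $\Delta^m$ is the least positive central power of $\Delta$, and $\tau(x)=\Delta^{-1}x\Delta$.
- $\inf g=\max\{j:\Delta^j\le g\}$ and $\sup g=\min\{j:g\le\Delta^j\}$.

An element $g$ is *periodic* if $g^k=\Delta^\ell$ for some integers $k\neq0$ and $\ell$. It is *$p/q$-periodic* if $g^q\sim\Delta^p$ and $q$ is the least positive integer for which $g^q$ is conjugate to a power of $\Delta$. Such an element is *slim* if $p\equiv1\pmod q$, and *precentral* if $m\mid p$. An element $g\ne1$ is *primitive* if $g=h^k$ forces $k=\pm1$. Two elements are *commensurable* if a nonzero power of one is conjugate to a nonzero power of the other.

Write $h=\Delta^va$ with $v=\inf h$. For $1\le b\le a\wedge\Delta$, the *partial cycling* of $h$ by $b$ is its conjugate $\Delta^v(b^{-1}a)\tau^{-v}(b)$. The *cycling* $\mathbf c(h)$ is the case $b=a\wedge\Delta$. The four summit sets of $g$ are as follows.

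- $[g]^{\inf}$ consists of the conjugates of $g$ with maximal $\inf$.
- $[g]^S$ consists of the conjugates with both maximal $\inf$ and minimal $\sup$.
- $[g]^U=\{h\in[g]^S:\mathbf c^k(h)=h\text{ for some }k\ge1\}$.
- $[g]^{St}=\{h\in[g]^S:h^n\in[g^n]^S\text{ for all }n\ge1\}$.

The introduction of Lee and Lee's paper [LL] states six theorems. We treat the root theorem, Theorem A, as the main one, and we prove all six.

**Theorem A** ([LL, Theorem 3.9]). *Let $g\in G$ and let $a,b,k$ be nonzero integers.*

(i) *If $g^{kb}\sim\Delta^{ka}$, then $g^b\sim\Delta^a$.*

(ii) *If $g^a$ and $g^b$ are each conjugate to a power of $\Delta$, then so is $g^{\gcd(a,b)}$.*

**Theorem B** ([LL, Theorem 3.1]). *The centre of $G$ is cyclic if and only if any two Garside elements of $G$, for any Garside structures on $G$, are commensurable.*

**Theorem C** ([LL, Theorem 3.17]). *Every finite subgroup of $G/\langle\Delta^m\rangle$ is cyclic.*

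**Theorem D** ([LL, Theorem 3.14]). *Every primitive periodic element is a $k$-th root of $\Delta^m$ for some $k$ with $1\le|k|\le m\|\Delta\|$.*

**Theorem E** ([LL, Theorem 3.24]). *If $g$ is periodic, slim and precentral, then $[g]^{\inf}=[g]^S=[g]^U=[g]^{St}$. In particular, $[g]^S$ is closed under partial cycling.*

**Theorem F** ([LL, Theorem 4.5]). *Give the dual Garside structure to an Artin group of type $\mathbf A_n$, $\mathbf B_n$, $\mathbf D_n$ or $\mathbf I_2(e)$, or to the complex braid group $B(e,e,n)$. Then every periodic element is precentral or conjugate to a power of the Garside element.*

## 2. Earlier proofs, and what is new

I know three earlier routes to Theorem A.

1. Lee and Lee [LL] deduce it from their theory of translation numbers [LL1, LL2]. That theory shows that $\lim_n\inf(g^n)/n$ is rational with denominator at most $\|\Delta\|$, and that its integer part is the largest $\inf$ in the conjugacy class of $g$.
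2. Part (i) follows more quickly from S. J. Lee's formulas for the summit infimum and supremum of a root [L, Theorem 6.1 and Corollary 6.2]. This is the shortest earlier route I know. It constructs a Garside structure on $\mathbb Z\ltimes G^k$ and analyses conjugacy and cycling there. It then applies the theorem that iterated cycling and decycling reach the super summit set.
3. A version for categories appears in [DDGKM, §VIII.3], which extends the geometric method of Bestvina [Bv] and Charney–Meier–Whittlesey [CMW]. See also [DM, §3].

**The new contribution** is Lemma 1, which replaces these arguments by a formula for the conjugating element, together with the short deductions from it. I have not found this proof in the literature. The table lists the results that are no longer needed.

| Theorem | Imported by the proof in [LL] | Used here instead |
|---|---|---|
| A | translation numbers [LL1, LL2] | Lemma 1 |
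| B | torsion-freeness; finite generation of abelian subgroups [CMW] | Lemma 1 and induction on length |
| C | classification of finite subgroups [Bv, CMW]; translation numbers | Lemma 1 and a telescoping sum |
| D, E | translation numbers | Lemma 1, applied twice |
| F | classification of roots of the full twist [Bs] | Lemma 1 and a winding number |

Several ideas are borrowed.

- The case $g^k=1$, $a=0$ of Lemma 1 is the known lattice proof of torsion-freeness; see Dehornoy [D] and the exposition [GM]. What we add is to multiply by $g$ on the left and by $\Delta^{-a}$ on the right *at the same time*, and to allow an inequality.
- The observation that central multiples of $\Delta$ are Garside elements is from [LL]. So, in another form, is the case $r=1$ of Proposition 2(b).
- The conclusions of Proposition 2 are known; see [LL1, LL2, DDGKM, DM].
- The sum in the proof of Theorem C is a form of the classical transfer.
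- Comparing winding numbers, as in §7, is a standard device for braids.

### Prerequisites

Theorems A–E use only the following basic properties [DP].

**(P1)** $(G,\le)$ is a lattice. Each map $x\mapsto gx\Delta^j$, with $g\in G$ and $j\in\mathbb Z$, is an order automorphism, and so preserves finite meets.

**(P2)** We have $\Delta>1$, some positive power of $\Delta$ is central, and every element of $G$ lies between two powers of $\Delta$.

**(P3)** There are finitely many atoms. For $a,b\in G^+$ we have $\|a\|+\|b\|\le\|ab\|<\infty$, and $\|a\|\ge1$ if $a\ne1$.

These come directly from the definition. The map $s\mapsto s^{-1}\Delta$ permutes the finitely many divisors of $\Delta$, and its square is $\tau$. So $\tau$ preserves $G^+$ and has finite order. Every finite subset of $G$ is moved into $G^+$ by a power of $\Delta$, which extends the lattice structure from $G^+$ to $G$.

## 3. The lemma and the root theorem

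**Lemma 1.** *Let $g\in G$, $a\in\mathbb Z$ and $k\ge1$, and put*
$$x=\bigwedge_{i=0}^{k-1}g^i\Delta^{-ai}.$$
*If $g^k=\Delta^{ka}$, then $x^{-1}gx=\Delta^a$. If $g^k\ge\Delta^{ka}$, then $x^{-1}gx\ge\Delta^a$.*

*Proof.* By (P1), $gx\Delta^{-a}=\bigwedge_{i=1}^{k}g^i\Delta^{-ai}$. This is the meet defining $x$, with the term $1$ replaced by $g^k\Delta^{-ka}$. So $gx\Delta^{-a}=x$ in the first case, and $gx\Delta^{-a}\ge x$ in the second. ∎

Taking $a=0$ shows that $G$ is torsion-free.

**Proof of Theorem A(i).** After conjugating $g$, and changing the sign of $k$ if necessary, we have $(g^b)^k=\Delta^{ka}$ with $k\ge1$. Apply Lemma 1 to $g^b$. ∎

If $g^k=\Delta^\ell$ with $k\ne0$, call $t(g)=\ell/k$ the *slope* of $g$. It is well defined because $\Delta$ has infinite order. If we only know that $g^k\sim\Delta^\ell$, then $g^{km}=\Delta^{\ell m}$, so $g$ is again periodic of slope $\ell/k$. In particular, the slope is a conjugacy invariant.

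**Proof of Theorem A(ii).** Let $g$ be any periodic element, say $g^k=\Delta^\ell$ with $k\ge1$. For integers $n$ and $j$,
$$g^n\sim\Delta^j\iff n\,t(g)=j.\tag{1}$$
For "$\Rightarrow$", compare slopes. For "$\Leftarrow$", apply Lemma 1 to $(g^n)^k=\Delta^{kj}$. The integers $n$ with $n\,t(g)\in\mathbb Z$ form a subgroup of $\mathbb Z$, and (ii) follows. ∎

By (1), a periodic element is $p/q$-periodic exactly when its slope is $p/q$ in lowest terms, with $q\ge1$.

## 4. The centre

**Proof of Theorem B.** Every Garside element has a nontrivial central power. If the centre is cyclic, any two Garside elements therefore have a common nontrivial power.

Conversely, suppose that all Garside elements are commensurable. Let $z$ be central, and choose $j$ such that the central element $c=z\Delta^{mj}$ satisfies $c\ge\Delta$. Since $c=ab$ implies $c=ba$, the left and right divisors of $c$ coincide. They include the divisors of $\Delta$, so they generate $G^+$. They are finite in number by (P3). Thus $c$ is a Garside element.

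By hypothesis $c$ is periodic, and hence so is $z$. Write $z^k=\Delta^\ell$ with $k\ge1$. If $\ell\ge0$, Lemma 1 with $a=0$ gives $z=x^{-1}zx\ge1$. If $\ell\le0$, it gives $z^{-1}\ge1$. So *every central element lies in $G^+$ or has its inverse in $G^+$.*

Choose a central $w\in G^+\setminus\{1\}$ with $\|w\|$ minimal; the set of candidates contains $\Delta^m$. Let $z\in G^+\setminus\{1\}$ be central. Then $w^{-1}z\in G^+$, since otherwise $z^{-1}w\in G^+\setminus\{1\}$ and $\|w\|>\|z\|$. As $\|w^{-1}z\|<\|z\|$, induction shows that $z$ is a power of $w$. Hence $w$ generates the centre. ∎

Two Garside elements are commensurable exactly when they have a common nontrivial power, that is, when they define the same periodic elements. So periodicity is independent of the Garside structure if and only if the centre is cyclic.

## 5. Finite subgroups

**Proof of Theorem C.** Let $K$ be a subgroup of $G/\langle\Delta^m\rangle$ of finite order $n$, and let $H$ be its preimage in $G$. We show that $H$ itself is cyclic.

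Choose a set $R\subset H$ of representatives of the elements of $K$. For $h\in H$ put
$$T(h)=\sum_{r\in R}\bigl(\inf(hr)-\inf r\bigr)\in\mathbb Z.$$
This does not depend on $R$, because $\inf(y\Delta^j)=\inf y+j$. For $h'\in H$, the set $h'R$ is another set of representatives. Computing $T(h)$ with it gives $T(h)+T(h')=T(hh')$, so $T$ is a homomorphism.

Suppose $T(h)=0$, and write $h^n=\Delta^{mj}$. Then $0=T(h^n)=nmj$. So $h^n=1$, and $h=1$ by Lemma 1. Thus $H$ embeds in $\mathbb Z$, and both $H$ and $K$ are cyclic. ∎

## 6. Primitive elements and summit sets

A second use of Lemma 1 conjugates a periodic element so that its powers and those of $\Delta$ all lie on one chain.

**Proposition 2.** *Let $g$ be $p/q$-periodic, and choose integers $r,u$ with $rp-uq=1$.*

(a) *Some conjugate $h$ of $g$ satisfies $h^q=\Delta^p$ and $h^r\ge\Delta^u$.*

(b) *Every such $h$ lies in $[g]^{St}$ and satisfies*
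$$\Delta^{\lfloor np/q\rfloor}\le h^n\le\Delta^{\lceil np/q\rceil}\qquad(n\in\mathbb Z).\tag{2}$$

(c) *We have $q\le\|\Delta\|$.*

*Proof.* (a) By (1) we may assume $g^q=\Delta^p$. Then $(g^r)^q=\Delta^{uq+1}\ge\Delta^{uq}$. Lemma 1 gives $x^{-1}g^rx\ge\Delta^u$, where $x=\bigwedge_{i=0}^{q-1}g^{ri}\Delta^{-ui}$. Conjugation by $\Delta^p=g^q$ fixes each term of this meet, so it fixes $x$ by (P1). Hence $h=x^{-1}gx$ also satisfies $h^q=\Delta^p$.

(b) Put $y_j=h^{rj}\Delta^{-uj}$ for $j\in\mathbb Z$. From $h^q=\Delta^p$ and $rp-uq=1$ we get
$$y_{qn}=\Delta^n,\qquad y_{pn}=h^n.$$
We have $y_0\le y_1$, and the order automorphism $y\mapsto h^ry\Delta^{-u}$ sends each $y_j$ to $y_{j+1}$. So the sequence $(y_j)$ is either constant or strictly increasing. It is not constant, since $y_0=1$ and $y_q=\Delta$. Now (2) follows from $q\lfloor np/q\rfloor\le np\le q\lceil np/q\rceil$.

To see that $h\in[g]^{St}$, we check that no conjugate improves on (2). By (P1) and induction, $\Delta^a\le f\le\Delta^b$ implies $\Delta^{ka}\le f^k\le\Delta^{kb}$ for all $k\ge1$. Hence $\inf f\le t(f)\le\sup f$ for every periodic $f$. Every conjugate of $g^n$ has slope $np/q$, so its $\inf$ is at most $\lfloor np/q\rfloor$ and its $\sup$ is at least $\lceil np/q\rceil$. By (2), $h^n$ attains both bounds.

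(c) The chain $1=y_0<y_1<\dots<y_q=\Delta$ expresses $\Delta$ as a product of $q$ nontrivial elements of $G^+$. Apply (P3). ∎

**Proof of Theorem D.** Let $g$ be $p/q$-periodic. The group $\langle g,\Delta^m\rangle$ is the preimage of a finite subgroup of $G/\langle\Delta^m\rangle$, so it is cyclic by §5. In particular, every periodic element is a power of a root of $\Delta^m$.

If $g$ is primitive, it generates this group, so $g^k=\Delta^m$ for some $k\ne0$. Comparing slopes gives $m/k=p/q$. By Proposition 2(c),
$$|k|=\frac{mq}{|p|}\le m\|\Delta\|.\qquad∎$$

**Proof of Theorem E.** Since $g$ is slim, we can take $r=1$ in Proposition 2. Let $h\in[g]^{\inf}$. By part (a), some conjugate of $g$ is $\ge\Delta^u$, so $h\ge\Delta^u$. Since $g$ is precentral, $h^q\sim\Delta^p$ gives $h^q=\Delta^p$. By part (b), $h\in[g]^{St}$. Therefore
$$[g]^{\inf}\subseteq[g]^{St}\subseteq[g]^S\subseteq[g]^{\inf}.$$

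By (2), each $h$ in this set is $\Delta^va$ with $v=\inf h$ and $1\le a\le\Delta$. So $\mathbf c(h)=\tau^{-v}(h)$, and $\mathbf c^m(h)=h$. Thus $[g]^U=[g]^S$. Finally, partial cycling does not decrease $\inf$, so it preserves $[g]^{\inf}$. ∎

## 7. The dual Garside structures

Theorem F concerns specific groups, so we need their standard descriptions. Let $\delta$ be the dual Garside element. Slopes in this section are taken with respect to $\delta$.

In type $\mathbf B_n$, $\delta$ is the product of the standard generators, each taken once. The other groups belong to a single family. Let $W$ be the group of $n\times n$ monomial matrices whose nonzero entries are $e$-th roots of unity with product $1$. It acts freely on
$$X=\{z\in\mathbb C^n:z_a^e\ne z_b^e\text{ for }a\ne b\},$$
and $B(e,e,n)=\pi_1(X/W)$. The Artin groups of types $\mathbf A_{n-1}$, $\mathbf D_n$ and $\mathbf I_2(e)$ are the cases $e=1$, $e=2$ and $n=2$, respectively. The Coxeter number $\eta$ and the rank $\rho$ are
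$$(\eta,\rho)=(n,\,n-1)\ \text{ if }e=1,\qquad(\eta,\rho)=(e(n-1),\,n)\ \text{ if }e\ge2.$$

We use two standard facts about $\delta$ [Bs]:

- $\delta^\eta$ is the full twist $\mu$, the class of the loop $s\mapsto\exp(2\pi is)z$, $0\le s\le1$, at the base point $z$.
- $\delta^{\eta/\gcd(\eta,\rho)}$ is central.

**Lemma 3.** *Suppose $g^k=\mu^\ell$ in $B(e,e,n)$ with $k\ge1$, and put $\theta=\ell/k$. Then $n\theta\in\mathbb Z$ or $e(n-1)\theta\in\mathbb Z$.*

*Proof.* Take a loop representing $g$, traverse it repeatedly, and lift it to a path $\gamma:[0,\infty)\to X$. Then $\gamma(s+1)=w\gamma(s)$ for a fixed $w\in W$. Let $j\ge1$ and $a\ne b$. Since $g^{jk}=\mu^{j\ell}$, the argument of the nonvanishing function $\gamma_a-\gamma_b$ changes by $2\pi j\ell$ on $[0,jk]$.

Suppose that $w^j$ multiplies the coordinates $z_a$ and $z_b$ by the same scalar $\lambda$. Then this argument changes by the same amount on each of the $k$ consecutive intervals of length $j$. That amount is $2\pi j\theta$, so
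$$\lambda=\exp(2\pi ij\theta).\tag{3}$$

Consider the permutation underlying $w$. If it has two fixed points, then (3) with $j=e$ and $\lambda=1$ gives $e\theta\in\mathbb Z$, and we are done.

Otherwise, consider each cycle of length $j\ge2$. The matrix $w^j$ multiplies all coordinates in that cycle by the product $\lambda$ of the entries of $w$ along it, so (3) applies. Multiply the equations (3) over these cycles. If there is no fixed point, we get $\exp(2\pi in\theta)=1$. If there is exactly one, we get that $\exp(2\pi i(n-1)\theta)$ is an $e$-th root of unity. ∎

**Proof of Theorem F.** Let $g$ be $p/q$-periodic. By (1), if $p/q\in\mathbb Z$, then $g$ is conjugate to a power of $\delta$.

In type $\mathbf B_n$, let $s_1$ be a generator at an end of the Coxeter graph and on the edge labelled $4$. The exponent sum of $s_1$ is a homomorphism $\varphi:G\to\mathbb Z$ with $\varphi(\delta)=1$. So $p/q=\varphi(g)\in\mathbb Z$.

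In the other cases, Lemma 3 applies with $\theta=p/(q\eta)$. It shows that $\eta\theta$ or $\rho\theta$ is an integer. In the first case $p/q\in\mathbb Z$. In the second, $\eta\mid\rho p$, so $\eta/\gcd(\eta,\rho)$ divides $p$. Then $\delta^p$ is central, and $g$ is precentral. ∎
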